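\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\begin{document}
\title{Classification of quasi-point separations of variables
for natural Hamiltonians in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all natural Hamiltonians in the plane that arise from a pair of
St\"ackel separated equations by a canonical transformation with
$W(x)=C\,\Phi(u,v)$, where $C$ is a quadratic integral containing both momenta.
No form is prescribed for $W$, for $\Phi$ or for the second coordinate.
Apart from potentials separable in Cartesian coordinates there are exactly
five families. Three of them have in general no quadratic integral:
the Kaup--Kupershmidt H\'enon--Heiles potential, the $1:6:8$ quartic potential
and a potential of Toda type.
\end{abstract}

\section{Introduction}
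The subject of this paper is the set of Hamiltonians
\begin{equation}\label{nat}
H=\tfrac12(p_x^2+p_y^2)+V(x,y)
\end{equation}
that can be separated by a canonical transformation mixing coordinates and
momenta.

For point transformations the answer is classical. The system must have a
second quadratic integral, and this can be tested effectively \cite{mw}.
Two systems with a quartic integral, the Kaup--Kupershmidt case of the
H\'enon--Heiles system and the $1:6:8$ quartic potential, were separated in
\cite{rgc,rrg} by transformations in which $x^2=C/(u-v)$, with $C$ an integral
of motion. These were then explained by Miura maps \cite{br,bef}.
Rauch-Wojciechowski and Tsiganov \cite{rt} called such transformations
quasi-point and classified those with
\begin{equation}\label{qp}
W(x)=C\,\Phi(u,v)
\end{equation}
under four assumptions. The separated equations are rectangular, $W$ is a
polynomial, $\Phi$ depends only on $u-v$, and a polynomial in $y$ has the form
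$\psi_1(u+v)+\psi_2(x,p_x)$. They recovered the two known potentials, and
concluded that the construction is tied to rectangular equations and admits no
generalization.

Later work has concentrated on particular systems. It includes the separation
of the two potentials with additional singular terms \cite{vmc,gt,so,ps} and
the interpretation of the transformations as B\"acklund transformations between
different systems \cite{ts1,ts2}. We know of no classification wider than that
of \cite{rt}.

Here all four assumptions are removed. The separated equations may belong to any
Liouville metric, the functions $W$ and $\Phi$ are arbitrary, and nothing is
assumed about $y$. The result, Proposition~\ref{main}, is a complete list of
five families. It proves that only rectangular equations lead to potentials
without a quadratic integral. It also shows that the transformation of
\cite{rt} does have a generalization, with $W$ exponential. The method is to
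rectify the flow of $\dot W/W$, which is a point transformation in both the old
and the new variables. Most of the conditions then become linear equations
with elementary coefficients.

\section{Quasi-point canonical transformation for general separated equations}
All considerations are local and holomorphic, and constants may be complex.
An inequality such as $A\ne0$ means that $A$ does not vanish identically.
We use $\{q,p\}=1$ and $\dot Q=\{Q,H\}$.

Let $H$ and $C$ be defined by the separated equations
\begin{equation}\label{sep}
f_1(u)p_u^2+V_1(u)=\sigma(u)H+C,\qquad
f_2(v)p_v^2+V_2(v)=\tau(v)H-C,
\end{equation}
where $f_1f_2\,\sigma\tau\,(\sigma+\tau)\neq0$. The condition $\sigma\tau\ne0$
says that $C$ contains both momenta. The equations are \emph{rectangular} if
$\sigma$ and $\tau$ are constant. A canonical transformation to
$(x,y,p_x,p_y)$ is called \emph{quasi-point} if $H$ takes the form (\ref{nat})
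and (\ref{qp}) holds for some $W$ and some $\Phi\ne0$. We assume that $V$ does
not separate in any Cartesian coordinates. In particular $V_{xy}\neq0$.

Call a function \emph{quadratic} if it is a quadratic form in $p_u,p_v$ plus a
function of $u,v$. Put
\[
z=C\Phi=W(x),\qquad P=\dot z/z,\qquad XQ=\{Q,P\}.
\]
In the old variables $P=\dot\Phi/\Phi$ is linear in the momenta, and $X$ is the
lift of the gradient of $\log\Phi$ in the metric of $H$. In the new variables
$P=W'p_x/W$. Hence $Xz=W'^2/W$ is both quadratic and a function of $z$. Along a
ray in the $(p_u,p_v)$-plane, $z$ and $Xz$ are affine functions of the square of
the parameter. Therefore
\begin{equation}\label{Xz}
Xz=g_0z+g_1,\qquad W'^2=W(g_0W+g_1),
\end{equation}
with constants $(g_0,g_1)\ne(0,0)$. Let $\theta=g_1/(g_0z+g_1)$, so that
$X\theta=-g_0\theta$. The functions
\begin{align*}
H'&=\tfrac12p_y^2+V=H-\frac{zP^2}{2(g_0z+g_1)},\\
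F&=XV=XH-\tfrac12\theta P^2,\\
Y&=g_0H'+F=XH+g_0H-\tfrac12P^2
\end{align*}
commute with $z$, and $Y$ is quadratic. Since $V_{xy}\ne0$, the functions $z$
and $F$ are coordinates in the $(x,y)$-plane. The form (\ref{nat}) implies
\begin{equation}\label{tests}
\{F,XF\}=0,\qquad \{F,\{F,\{F,H'\}\}\}=0 .
\end{equation}
These identities are rational in $p_u,p_v$, so they hold for all values of the
momenta. We shall also use two simple facts.
\begin{itemize}
\item[(A)] An integral that commutes with $z$ is constant. Indeed, it commutes
with $x$, $\dot x$ and $\ddot x=-V_x$, hence with $y$ and $\dot y$.
\item[(B)] The time derivative of a non-constant function of $x,y$ is not a
function of $x,y$.
\end{itemize}

Next we choose coordinates adapted to $X$. After point transformations of $u$
and of $v$ we have $f_1=\sigma/2$ and $f_2=\tau/2$. In the coordinates
$\bar s=u+v$, $\bar t=u-v$ the quadratic form of $C$ is proportional to
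$p_{\bar s}p_{\bar t}$, and that of $H$ is
\[
\tfrac12(p_{\bar s}^2+p_{\bar t}^2)
+\frac{\sigma-\tau}{\sigma+\tau}\,p_{\bar s}p_{\bar t}.
\]
By (\ref{Xz}), $X=A(\bar s)\partial_{\bar s}+B(\bar t)\partial_{\bar t}$.
The change $v\to-v$ exchanges $\bar s$ and $\bar t$, so we may assume $B\ne0$.
Put $dt=d\bar t/B$. If $A\ne0$, put $ds=d\bar s/A$ and $\nu=1$. If $A=0$, put
$s=\bar s$ and $\nu=0$. Then
\begin{gather}
P=\nu p_s+p_t,\qquad z=\frac{p_sp_t+n}{m},\nonumber\\
H=\tfrac12a(s)p_s^2+h\,p_sp_t+\tfrac12b(t)p_t^2+R,\label{data}
\end{gather}
where $m,n,h,R$ depend on $s,t$. Here $ab\neq0$, and $a=1$ if $\nu=0$.
We have $h=0$ exactly when $\sigma=\tau$ is constant.

Equation (\ref{Xz}) now reads
\begin{equation}\label{mn}
Xm=-g_0m,\qquad Xn=g_1m .
\end{equation}
With $U=n/m$, the cubic and linear terms of $\{z,H\}=zP$ give
\begin{align}
(hm)_t&=-am_s-(\tfrac12a'+\nu)m,& (hm)_s&=-bm_t-(\tfrac12b'+1)m,\label{h}\\
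R_t&=m(aU_s+hU_t)-\nu n,& R_s&=m(hU_s+bU_t)-n.\label{R}
\end{align}
Their compatibility conditions are
\begin{equation}\label{L}
Lm=m_t-\nu m_s,\qquad Ln=0,
\end{equation}
where
\[
L=a\partial_s^2+\tfrac32a'\partial_s+\tfrac12a''
 -b\partial_t^2-\tfrac32b'\partial_t-\tfrac12b'' .
\]
Since $X$ is a gradient, the form
$[(\nu b-h)\,ds+(a-\nu h)\,dt]/(ab-h^2)=d\log\Phi$ is closed. This means $Z=0$,
where
\begin{align*}
Z&=h(ab'-a'b)+(a'-b')h^2+(h_s-h_t)(ab+h^2)+2h(bh_t-ah_s)&&(\nu=1),\\
Z&=hb'-h_t(b+h^2)-2hh_s&&(\nu=0).
\end{align*}
Conversely, take a solution of (\ref{mn})--(\ref{R}) and $Z=0$ with
$ab(ab-h^2)\neq0$. It defines $\Phi$ and an integral $C=z/\Phi$. The forms of
$H$ and $C$ are independent and diagonal in $u,v$, so Liouville's theorem gives
separated equations (\ref{sep}).

For $\nu=1$ it is useful to write the gradient condition in $u,v$ as well.
With $\xi=(A+B)/2$ and $\eta=(A-B)/2$ we have
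$d\log\Phi=(\sigma+\tau)(\xi\,du/\sigma+\eta\,dv/\tau)$ and $\xi_v=\eta_u$.
The condition is therefore
\begin{equation}\label{grad}
\tau(\tau\xi)_v=\sigma(\sigma\eta)_u .
\end{equation}
For $E=\sigma^2-\tau^2$ this is $(AE)_{\bar s}=(BE)_{\bar t}$, which says that
$\psi=ABE$ depends only on $s+t$. The identity $E_{uv}=0$ becomes $L\psi=0$,
an equation familiar from Koenigs' work on Liouville metrics with a Killing
vector \cite{ko}. Thus
\begin{equation}\label{psi}
h\ne0\quad\Longrightarrow\quad L\psi=0\ \text{ for some }\ \psi=\psi(s+t)\ne0 .
\end{equation}
Also, $a$ and $b$ cannot be equal constants. Otherwise $\xi$ and $\eta$ are
constant and one of them, say $\eta$, is zero. Then $\Phi=\Phi(u)$, and $\tau$
is constant by (\ref{grad}). The integral $\tau H-C=f_2p_v^2+V_2$ commutes with
$z$, contrary to (A).

The identities (\ref{tests}) determine the form of $a$ and $b$. On the surface
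$z=z_0$, $t=t_0$, the variables $s,p_s$ are canonical and
$p_t=(mz_0-n)/p_s$. The bracket of two functions commuting with $z$ can be
computed on this surface. For $\nu=1$ and $p_s\to\infty$,
\[
F=\tfrac12(a'-\theta)p_s^2+O(1),\qquad XF=\tfrac12(a''+g_0\theta)p_s^2+O(1).
\]
The coefficient of $p_s^3$ in the first identity (\ref{tests}) gives
\[
a''(a''+g_0\theta)=(a'-\theta)a''' .
\]
There are three cases.
\begin{itemize}
\item If $g_1=0$, then $\theta=0$ and $a'$ is a multiple of some $e^{cs}$.
\item If $g_0g_1\ne0$, then $\theta$ varies with $z_0$. Hence
$a'''=-g_0a''$ and $a''(a''+g_0a')=0$.
\item If $g_0=0$, then $\theta=1$ and $a'-1=ke^{cs}$. We have
$H'=\frac12(a-z_0/g_1)p_s^2+O(1)$, and the coefficient of $p_s^5$ in the second
identity (\ref{tests}) is a non-zero multiple of $c^2(a'-1)^3$. Hence $a'$ is
constant.
\end{itemize}
The same argument applies to $b$, for both values of $\nu$.

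Some values of the constants are excluded. Let $Q$ be quadratic, commute with
$z$, and contain neither $p_s^2$ nor $p_t^2$. Then $Q=\phi_1z+\phi_2$ with
$\phi_i=\phi_i(s,t)$, and $\{Q,z\}=0$ forces both $\phi_i$ to be constant. So $Q$
is a function of $z$. This cannot happen for $F$, which is quadratic when
$g_0g_1=0$. When $g_0\ne0$ it cannot happen for $Y$. When $g_1=0$ and
$c_1c_2\neq0$ it cannot happen for $(X-c_1)(X-c_2)H'$. In the last two cases the
reason is that the function contains a term in $p_y^2$. Reading off the
coefficients of $p_s^2$ and $p_t^2$, we arrive at the following statement.

\begin{prop}\label{ab}
Each of $a,b$ is either linear, $a=a_0+a_1s$, or exponential,
$a=a_0+a_1e^{c_1s}$ with $c_1\ne0$, a constant being counted as both.
If $g_0=0$, both are linear. If $g_0g_1\ne0$, a non-constant exponential has
exponent $-g_0$. Moreover,
\begin{itemize}
\item[(i)] $(a',b')\ne(0,0)$ if $g_1=0$, and $(a',b')\ne(\nu,1)$ if $g_0=0$;
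\item[(ii)] if $\nu=1$, then $a$ and $b$ are not equal constants;
\item[(iii)] if $\nu=1$, $g_0\ne0$ and both are exponential, then
$(a_0,b_0)\ne(1/g_0,1/g_0)$.
\end{itemize}
\end{prop}

Finally we explain how $H'$ is computed. For $\nu=1$ put $r=(s+t)/2$ and
$\delta=s-t$. For $\nu=0$ put $r=t$ and $\delta=s$. Then $P=p_r$, and we write
$p=p_\delta$. For any solution of (\ref{mn})--(\ref{R}), define $x$ by $z=W(x)$
with $W$ as in (\ref{Xz}), and put $p_x=\dot x$. Then $\{x,p_x\}=1$, and
$H'=H-p_x^2/2$ commutes with $x$. The functions $\delta,p$ extend from $P=0$,
along the flow of $z$, to a canonical pair commuting with $x$ and $p_x$. In terms
of this pair, $H'$ is obtained by \emph{putting $P=0$ in $H$ and eliminating $r$
by means of $z$}. All the functions involved are algebraic in the momenta, so
identities obtained in this way hold for all $P$.

\section{Solutions of the equations for the transformation}
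By (\ref{mn}) and Proposition~\ref{ab}, the dependence of $m,n,a,b$ on $r$ is
explicit. We may therefore split the equations according to the powers and
exponentials of $r$. We are free to translate $s$ and $t$, to multiply $z$ by a
constant and, when $\nu=1$, to exchange $s$ and $t$. A dilation of the plane,
with the corresponding rescaling of $H$, multiplies $g_0$ by any non-zero
constant.

\medskip
\noindent{\it The case $\nu=1$, $g_0\ne0$.}
Here $m=e^{-g_0r}M(\delta)$ and $n=n_0(\delta)-g_1m/g_0$. Let $\bar L$ be the
operator $L$ with $a,b$ replaced by $a-1/g_0$, $b-1/g_0$. Since
$m_{ss}-m_{tt}=g_0(m_t-m_s)$, equations (\ref{L}) become
\begin{equation}\label{c1}
\bar Lm=0,\qquad g_0\,Ln_0=g_1(m_t-m_s).
\end{equation}
The functions $a$ and $b$ are not both constant. For $g_1=0$ this is (i). For
$g_1\ne0$ the second equation would give $m_s=m_t$ and the first $a=b$, contrary
to (ii).

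We claim that $h=0$. Suppose that $h\ne0$, and take $\psi$ from (\ref{psi}).
Write $L_c=(\partial+c)(\partial+c/2)$. For $c\ne0$ this operator is injective
on polynomials.

Let first $a$ be linear and non-constant. If $b$ were a non-constant exponential
with exponent $c_2$, the restriction of $L\psi=0$ to the lines $s+t={\rm const}$
would give $\psi''=L_{c_2}\psi=0$, and so $\psi=0$. Hence $b$ is linear. Write
$a=1/g_0+\bar a+a_1s$ and $b=1/g_0+\bar b+b_1t$. Then $\bar Lm=0$ splits into
\[
a_1m_{ss}=b_1m_{tt},\qquad
(a_1\delta+\bar a)m_{ss}-\bar b\,m_{tt}+\tfrac32(a_1m_s-b_1m_t)=0 .
\]
If $b_1\ne0$, the first equation makes $m$ a combination of exponentials
$e^{\lambda s-(\lambda+g_0)t}$, where $\lambda$ is a simple non-zero root of
$a_1\lambda^2=b_1(\lambda+g_0)^2$. The term $\delta\,m_{ss}$ in the second
equation then cannot cancel. So $b_1=0$ and $m=(m_0+m_1\delta)e^{-g_0t}$, and the
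second equation gives $m_1=\bar b=0$. By (\ref{h}),
\[
h=\frac{a_1+2}{2g_0}+ke^{g_0t},\qquad Z=a_1h(h-b)-h_t(ab+h^2-2hb).
\]
The coefficient of $s$ in $Z$ gives $h_t=0$. Then $h=b=1/g_0$, which means
$a_1=0$, a contradiction.

Let now $a=a_0+a_1e^{c_1s}$ and $b=b_0+b_1e^{c_2t}$, with $a_1c_1c_2\ne0$. The
equation $L\psi=0$ splits into
\[
(a_0-b_0)\psi''=0,\qquad a_1e^{c_1s}L_{c_1}\psi=b_1e^{c_2t}L_{c_2}\psi .
\]
The second equation has no non-zero polynomial solution, so $a_0=b_0$.
Normalize $g_0=2$. Then $a_0\ne1/2$ by (iii). The part of $\bar Lm=0$ free of
$e^{c_1s}$ and $e^{c_2t}$ gives $m_{ss}=m_{tt}$, so that $m=e^{-s-t}$. The
remaining part gives $c_1\in\{1,2\}$, and $c_2\in\{1,2\}$ unless $b_1=0$. Let
$\alpha_1$ be the coefficient of $e^s$ in $a$, and $\beta_1$ that of $e^t$ in
$b$. By (\ref{h}),
\[
h=1-a_0-\tfrac12(\alpha_1e^s+\beta_1e^t)+ke^{s+t}.
\]
Now $Z$ is a polynomial in $e^s,e^t$ with linear part
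$\frac12(1-2a_0)(\alpha_1e^s-\beta_1e^t)$. Hence $\alpha_1=\beta_1=0$, and then
$Z=2(2a_0-1)(b-a)h\ne0$. This contradiction proves the claim.

With $h=0$, equations (\ref{h}) show that $m_s/m$ depends only on $s$, and
$m_t/m$ only on $t$. Their sum is $-g_0$, so
\[
m=e^{-\alpha s-\beta t},\qquad a'=2\alpha a-2,\qquad b'=2\beta b-2,\qquad
\alpha+\beta=g_0,
\]
and (\ref{c1}) reduces to $g_0Ln_0=g_1(\alpha-\beta)m$.

Suppose $g_1\ne0$. If $\alpha=\beta$, Proposition~\ref{ab} makes both $a$ and
$b$ constant, which was excluded. So $\alpha\ne\beta$, and $Ln_0$ must contain
the factor $e^{-g_0r}$. Hence one of $a,b$, say $b$, contains an exponential with
exponent $-g_0$. Then $\beta=-g_0/2$, $\alpha=3g_0/2$, and $a=1/\alpha$ by
Proposition~\ref{ab}. The part of the equation independent of $r$ gives
$n_0''=0$. The other part equates a linear function of $\delta$ with a non-zero
multiple of $e^{-3g_0\delta/2}$, which is impossible. Thus $g_1=0$, $n=n(\delta)$
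and $Ln=0$.

Suppose next $\alpha\ne\beta$, with $\alpha\ne0$. If $\beta=0$, then $b'=-2$. In
this case $Ln=0$ gives $n''=0$, and then either $n=0$, or $a=1/\alpha$ and $n$ is
constant. In both cases $R=-ns$, $F=\frac12a'p_s^2-p_t^2-n$ and
$\dot p_t=p_t^2$. If $a$ is constant, $p_t$ is a function of $F$, contrary to
(B). If $\beta\ne0$, the parts of $Ln=0$ with the factors $1$, $e^{2\alpha r}$
and $e^{2\beta r}$ vanish separately, and by (i) this gives $n=0$.

It remains to exclude $n=0$, in which case $R$ is constant. Put
$w_1=\alpha s+\log p_s$ and $w_2=\beta t+\log p_t$. Then $\dot w_1=p_s$,
$\dot w_2=p_t$, and $\ddot w_i$ is a function of $w_i$. Both $\log z=w_1+w_2$
and $F=-\ddot w_1-\ddot w_2$ are functions of $w_1,w_2$. Hence $w_1,w_2$ are
coordinates in the $(x,y)$-plane. The contravariant metric
$\{w_i,\dot w_j\}={\rm diag}(\alpha,\beta)$ is constant in these coordinates. So
they are Cartesian up to scale and $V$ separates in them, against our assumption.

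We are left with $\alpha=\beta$, which we normalize to $1$.

\medskip
\noindent{\it The case $\nu=1$, $g_0=0$.}
Here $a=a_0+a_1s$, $b=b_0+b_1t$, $m=M(\delta)$ and $n=g_1rM+n_0(\delta)$, with
\begin{equation}\label{c2}
(a-b)M''+\bigl(\tfrac32(a_1+b_1)+2\bigr)M'=0 .
\end{equation}

Let first $a_1\ne b_1$. Then $M''=0$. If $M'\ne0$, we may take $M=\delta$. By
(\ref{h}), $hm$ is a polynomial with $X(hm)=b-a\ne0$ on the line $\delta=0$. So
$h$ has a pole on this line, and the term $(h_s-h_t)h^2$ gives $Z$ a pole of
order four. Hence we may take $M=1$. Then
\begin{gather*}
h=k-\tfrac12(b_1+2)s-\tfrac12(a_1+2)t,\\
Z=2h\bigl[(b_1+1)a-(a_1+1)b\bigr]+\tfrac12(a_1-b_1)(3h^2+ab).
\end{gather*}
The non-constant polynomial $h$ must divide $ab$, say $h=\lambda a$. This gives
$a_1=-2$, $b_1=4\lambda-2$ and $Z=-2\lambda(\lambda-1)(3\lambda-1)a^2$. The
equation $Ln=0$ gives $n_0''=0$ and $a_1n_s=b_1n_t$. For $\lambda=1$ it follows
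that $g_1=n_s+n_t=0$, which is excluded. For $\lambda=1/3$, after translations
and with $\gamma=g_1/4$,
\begin{gather*}
a=-2s,\quad b=-\tfrac23t,\quad h=-\tfrac23s,\quad n=\gamma(s+3t)+k_0,\\
R=-\gamma\bigl(\tfrac56s^2+5st+\tfrac32t^2\bigr)-k_0(s+t).
\end{gather*}
On $P=0$ we find $z=\gamma(s+3t)+k_0-p^2$ and
\[
F=-\tfrac{13}3p^2-3\gamma\delta-\tfrac{11}3z+{\rm const},\qquad
H'=-\tfrac13(s+t)p^2+R .
\]
Along the flow of $F$ the variable $p$ moves with constant non-zero speed, while
$\gamma s+\frac56p^2$ and $\gamma t-\frac{11}{18}p^2$ stay fixed. Thus $H'$ is a
polynomial in $p$ with leading term $40p^4/(27\gamma)$. This contradicts the
second identity (\ref{tests}).

Hence $a_1=b_1=c$, where $c\ne1$ by (i) and $a\ne b$ by (ii). By (\ref{c2}), the
coefficient of $r$ in $Ln$ is $2g_1(c-1)M'$. So we may take $M=1$, and then
\[
h=k-(c+2)r,\qquad Z=2(c+1)(a-b)h .
\]
Therefore either $c=-1$, or $c=-2$ and $k=0$. After translations $a=cs$ and
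$b=ct$, and $Ln=0$ becomes $\delta n_0''+3n_0'=0$.

\medskip
\noindent{\it The case $\nu=0$, $g_0\ne0$.}
Normalize $g_0=1$. Then $m=M(s)e^{-t}$ and $n=n_0(s)-g_1m$. The first equation
(\ref{L}) is $M''/M=b-\frac32b'+\frac12b''-1$, so
\[
b=b_0+b_1e^t+b_2e^{2t},\qquad M''=(b_0-1)M .
\]
The second is $n_0''-\frac12b''n_0+g_1m=0$. It gives $g_1=0$, and then $n=0$,
since $b'\neq0$ by (i). By (\ref{h}), $h=h_0(s)+h_1(s)e^t$, where
\[
h_0=M'/M,\qquad h_0'=b_0-1-h_0^2,\qquad h_1'=\tfrac12b_1-h_0h_1 .
\]
The term of $Z$ free of $e^t$ is $-2h_0h_0'$, so $h_0$ is constant. The
coefficient of $e^t$ then equals $-h_1$, and what remains of $Z$ is $h_0b'$. Thus
$h=0$, and $M$ and $R$ are constant. Now $p_s$ is an integral commuting with $z$,
contrary to (A).

\medskip
\noindent{\it The case $\nu=0$, $g_0=0$.}
Here $b=b_0+ct$, $m=M(s)$ and $M''=0$. If $M'\ne0$, take $M=s$. Then $h+t/s$
depends only on $s$, and the coefficient of $t^2$ in $Z$ is $3/s^3$. So we may
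take $M=1$, and then
\[
h=k-\tfrac12(c+2)s,\qquad Z=2(c+1)h .
\]
Again either $c=-1$, or $c=-2$ and $k=0$. Finally $n=g_1t+n_0(s)$ with
$n_0''=\frac32cg_1$, and the linear term of $n_0$ is removed by translating $s$.

\medskip
The outcome of the four cases is as follows, where we write $g$ for $g_1$.

\begin{prop}\label{list}
Up to the normalizations above, the data (\ref{data}) of a quasi-point
transformation belong to one of three types.
\begin{itemize}
\item[(a)] $\nu=0$, $g_0=0$, $m=1$, and
\[
a=1,\quad b=ct,\quad h=k-\tfrac12(c+2)s,\quad n=gt+\tfrac34cgs^2+k_0 .
\]
\item[(b)] $\nu=1$, $g_0=0$, $m=1$, and
\[
a=cs,\quad b=ct,\quad h=k-(c+2)r,\quad n=gr+k_0+k_1\delta^{-2}.
\]
\item[(c)] $\nu=1$, $g_0=2$, $g_1=0$, $m=e^{-2r}$, and
\[
a=1+a_1e^{2s},\quad b=1+b_1e^{2t},\quad h=0,\quad n=n(\delta),\quad Ln=0 .
\]
\end{itemize}
In (a) and (b), $g\ne0$, and either $c=-1$, or $c=-2$ and $k=0$. In (c),
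$(a_1,b_1)\ne(0,0)$. All these data satisfy (\ref{mn}), (\ref{h}), (\ref{L})
and $Z=0$.
\end{prop}

\section{Quasi-point transformations and natural Hamiltonians}
We now compute $H'$ for the three types by the rule given at the end of
Section~2. In each case it has the form $\frac12p_y^2+V(x,y)$, so the
transformation exists. In each case $y$ is also a function of $z$ and $F$. It
therefore coincides, up to sign and translation, with the second coordinate of
any quasi-point transformation having the same data. Additive constants in $H$
are omitted.

For type (a), equation (\ref{Xz}) gives $z=gx^2/4$, and (\ref{R}) gives
\[
R=gt\bigl((c-1)s+k\bigr)+\tfrac34cgks^2-\tfrac14c(c+3)gs^3-k_0s .
\]
On $P=0$ we have $H=\frac12p^2+R$ and $gt=z-k_0-\frac34cgs^2$. Thus $y=s$ there,
that is, $y=s+P^2/(2g)$ in general, and
\begin{equation}\label{Va}
V=\tfrac14g\bigl[(c-1)x^2y-4c^2y^3+kx^2\bigr]-ck_0y .
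\end{equation}

For type (b), again $z=gx^2/4$, and
\[
R=-2gr^2+(gk-2k_0)r+\bigl(k-2(c+1)r\bigr)k_1\delta^{-2}-\tfrac18cg\delta^2 .
\]
Put $I=p^2-k_1\delta^{-2}$. On $P=0$,
\[
z=gr+k_0-I,\qquad H=2r(cI-z)+kz-\tfrac18cg\delta^2 .
\]
Since $\{I,\delta p\}=-2I$, the equations $I=-\frac14cgy^2$ and $\delta p=-yp_y$
define a canonical pair $y,p_y$. From $\delta^2I=y^2p_y^2-k_1$ we get
$-\frac18cg\delta^2=\frac12(p_y^2-k_1y^{-2})$. Eliminating $r$ gives
\begin{multline}\label{Vb}
V=-\tfrac18g\bigl[x^4+c(c-1)x^2y^2-c^3y^4\bigr]\\
+\tfrac14(2k_0+gk)x^2+\tfrac12c^2k_0y^2-\tfrac12k_1y^{-2}.
\end{multline}

For type (c), $z=e^{\sqrt2x}$. Put
\[
\varphi=\tfrac12(a_1e^\delta+b_1e^{-\delta}),\qquad
\varepsilon=a_1b_1,\qquad \varphi'^2=\varphi^2-\varepsilon .
\]
Then $Ln=2e^{2r}(2\varphi n+\varphi'n')'$. Hence $2\varphi n+\varphi'n'$ is a
constant $\gamma_1$, and
\[
n=\frac{\gamma_1\varphi-\gamma_0}{\varphi'^2},\qquad
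R=-n+e^{2r}(\gamma_1-\varphi n).
\]
Put $J=p^2-n$ and $w=\varphi+\gamma_1/J$. On $P=0$,
\[
z=-e^{2r}J,\qquad H=J+e^{2r}(\varphi J+\gamma_1)=J-zw,
\]
and
\[
\{w,J\}^2=4\varphi'^2(J+n)=4\bigl[(w^2-\varepsilon)J-\gamma_1w-\gamma_0\bigr].
\]
Define $y$ by $(dw/dy)^2=2(w^2-\varepsilon)$, and put $p_y=\{y,J\}$. The last
identity becomes
\[
J=\tfrac12p_y^2+\frac{\gamma_1w+\gamma_0}{w^2-\varepsilon}.
\]
Taking its bracket with $y$ gives $\{y,p_y\}=1$, so $H'=J-zw$ has the required
form.

When $h=0$ the separated equations are rectangular. They take the form stated
below after the substitutions
\[
u,v=s\pm\sqrt{-2t},\qquad u,v=-r\pm\sqrt{st},\qquad
u,v=e^{-2r}(1\pm\sqrt{ab})
\]
for types (a), (b) and (c) respectively. For type (a) we set $\kappa=g/4$,
$\omega=-k_0/2$ and reverse the sign of $y$. For type (b) we set $\kappa=-g/2$,
$\omega=k_0$ and $\lambda=-k_1/4$. For type (c) one uses
$\varphi=-(uv+\varepsilon)/(u+v)$. When $c=-1$ the ratio
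$h/\sqrt{ab}=\pm(\sigma-\tau)/(\sigma+\tau)$ is not constant, and the equations
are not rectangular. Collecting these results, we obtain the classification.

\begin{prop}\label{main}
Let the separated equations (\ref{sep}) admit a quasi-point transformation to the
Hamiltonian (\ref{nat}), and let $V$ not be separable in Cartesian coordinates.
Then, up to a similarity of the plane with the corresponding rescaling of $H$,
and up to an additive constant, $V$ is one of
\begin{align*}
{\rm I.}\quad&\kappa(3x^2y+16y^3)+4\omega y,\\
{\rm II.}\quad&\tfrac14\kappa(x^4+6x^2y^2+8y^4)+\tfrac12\omega(x^2+4y^2)
+2\lambda y^{-2},\\
{\rm III.}\quad&\frac{\gamma_1w+\gamma_0}{w^2-\varepsilon}-e^{\sqrt2x}w,
\qquad w=w(y),\quad w'^2=2(w^2-\varepsilon),\quad w'\neq0,\\
{\rm IV.}\quad&\kappa(x^2y+2y^3)+\omega_1x^2+\omega_2y,\\
{\rm V.}\quad&\kappa(x^2+y^2)^2+\omega_1x^2+\omega_2y^2+\lambda y^{-2},
\end{align*}
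where $\kappa\ne0$. Every potential of this list arises from a quasi-point
transformation.

In cases IV and V the separated equations are not rectangular. In cases I--III
they are rectangular. After point transformations of $u$ and of $v$ one then has
$H=\Delta_1+\Delta_2$ and $2C=\Delta_1-\Delta_2$, where
\[
\Delta_1=f(u)p_u^2+V_1(u),\qquad \Delta_2=f(v)p_v^2+V_1(v)
\]
and
\[
\begin{array}{llll}
{\rm I.}&f=1,&V_1=\kappa u^3+\omega u,&\kappa x^2=-4C/(u-v),\\[2pt]
{\rm II.}&f=u,&V_1=\kappa u^2+\omega u+\lambda/u,&\kappa x^2=-4C/(u-v),\\[2pt]
{\rm III.}&f=u^2-\varepsilon,&V_1=(\gamma_1u+\gamma_0)/(u^2-\varepsilon),&
e^{\sqrt2x}=4C/(u-v).
\end{array}
\]
\end{prop}

Cases I and II are the transformations of \cite{rgc,rrg,rt}. The potentials IV
and V are the H\'enon--Heiles potential of KdV type and the Garnier potential.
They have quadratic integrals, and B\"acklund transformations for them are well
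known \cite{hkr}. Consequently, \emph{a potential without a second quadratic
integral admits a quasi-point separation if and only if it belongs to one of the
families I--III, and the separated equations are then rectangular.}

Case III lies outside the ansatz of \cite{rt}. Its explicit form follows from
$P=\sqrt2\,p_x=-(\dot u-\dot v)/(u-v)$, from $\dot P=-F=2zw$, and from
$\ddot u=4u\Delta_1-2\gamma_1$ together with the same equation for $v$:
\begin{gather*}
e^{\sqrt2x}=\frac{2(\Delta_1-\Delta_2)}{u-v},\qquad
p_x=-\sqrt2\,\frac{f(u)p_u-f(v)p_v}{u-v},\\
w(y)=(p_x^2-H)\,e^{-\sqrt2x}-\frac{u+v}2,\qquad p_y=\{y,H\}.
\end{gather*}
After rescaling, the potentials with $\varepsilon\ne0$ and $\varepsilon=0$ are
\[
e^x\cosh y+\frac{\mu_1}{\sinh^2(y/2)}+\frac{\mu_2}{\cosh^2(y/2)}
\qquad\text{and}\qquad e^{x+y}+\mu_1e^{-y}+\mu_2e^{-2y}.
\]
They are thus equivalent to two uncoupled P\"oschl--Teller systems and to two
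uncoupled Morse systems, respectively.

Unless $\mu_1=\mu_2=0$, these potentials have no second quadratic integral.
Indeed, the Bertrand--Darboux equation $d(K\,dV)=0$ for a Killing tensor $K$ has
polynomial coefficients, so the term $e^{x+y}$ must satisfy it separately. This
leaves only the combinations of $p_x^2+p_y^2$ and $p_xp_y$, and the second of
these requires $V_{xx}=V_{yy}$.

The potentials III themselves are known. They are Toda lattices with the boundary
terms of Inozemtsev \cite{in}. The expression for $u-v$ has the same shape as in
Chaplygin's separation for a rigid body in a fluid \cite{ch,ts1}, and related
kernels between Toda chains of different types appear in \cite{glo}. What is
shown here is that these potentials complete the list.

\section{Conclusions}
We have classified the transformations $W(x)=C\,\Phi(u,v)$ from St\"ackel
separated equations to natural Hamiltonians in the plane, with no ansatz for $W$,
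$\Phi$ or $y$. The link with rectangular equations asserted in \cite{rt} is
proved for potentials without a quadratic integral, and cases IV and V show that
this proviso is needed. The transformation of \cite{rt} has exactly one further
extension to such potentials, in which $f$ is quadratic and $W$ is exponential.

Two wider questions are not answered here. One concerns integrals $C$ that contain
only one of the momenta. The other concerns factors $\phi(H,C)$, in place of $C$,
that are not powers of a single quadratic integral.

\end{document}
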